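\documentclass[11pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage[UKenglish]{babel}
\usepackage{paralist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\Pj}{\mathcal{P}}
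\newcommand{\Cx}{\Delta}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$E$-rigid components of infinite dimensional Jacobian algebras]{On the $E$-rigid components of infinite dimensional Jacobian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the graph of indecomposable $E$-rigid strongly reduced components is connected for every infinite dimensional Jacobian algebra, and that its clique complex is contractible. For one potential on the quiver of the once-punctured torus, connectedness was shown by Ricke. Our proof needs no classification of modules and no assumption on the representation type. We deduce that the reachability problem, which asks whether all $E$-rigid decorated representations come from cluster monomials, depends only on those subquivers in the mutation class whose Jacobian algebra is finite-dimensional. In particular, it has a positive answer for almost all quivers and all of their non-degenerate potentials.
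\end{abstract}

\subjclass[2020]{Primary 13F60; Secondary 16G20}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Derksen, Weyman and Zelevinsky \cite{DWZ1,DWZ2} realise each cluster monomial of a skew-symmetric cluster algebra by a decorated representation of a Jacobian algebra $\Lambda=\Pj(Q,W)$. The representations which occur are those obtained from the negative simple ones by mutations, and all of them are $E$-rigid. Cerulli Irelli, Labardini-Fragoso and Schr\"oer \cite{CLS} view their orbit closures as the first examples of strongly reduced components, which are expected to parametrise a basis of the Caldero--Chapoton algebra. Two basic questions arise. Is the graph of $E$-rigid components connected? Does every $E$-rigid component come from a cluster monomial?

Let $\Cx(\Lambda)$ be the simplicial complex whose vertices are the indecomposable $E$-rigid decorated representations of $\Lambda$, and whose simplices are the finite sets of vertices with $E$-rigid direct sum. Its $1$-skeleton is, up to loops, the full subgraph on the $E$-rigid components in the graph of strongly reduced components of \cite{CLS}. If $Q$ has $n$ vertices, a \emph{cluster} is a simplex with $n$ vertices. It is \emph{reachable} if it can be obtained from the cluster of negative simple representations by exchanging one vertex at a time. We say that $(Q,W)$ has the \emph{reachability property} if every simplex lies in a reachable cluster.

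The positive answers known to us rest on special structure. For acyclic quivers, and more generally for hereditary categories, see \cite{BMRRT,FG}. For marked surfaces one uses a model by arcs, see \cite{QZ,Y} and the recent paper \cite{HL}. A monoidal version of reachability was proved in acyclic type by Sakamoto \cite{Sa}. The standard counterexample is the quiver of the once-punctured torus with Labardini's potential, whose Jacobian algebra is finite-dimensional \cite[Example 4.3]{P2}. Ricke \cite{R} studied this algebra together with a second, infinite dimensional Jacobian algebra of the same quiver. By classifying strings she showed that the graph of $E$-rigid components has two connected components for the first algebra, but is connected for the second.

Our main result is that infinite dimension alone is responsible for this.

\begin{theorem}\label{thm:main}
Let $Q$ be a finite quiver without loops, and let $W$ be a potential whose terms have length at least three. If $\Lambda=\Pj(Q,W)$ is infinite dimensional, then $\Cx(\Lambda)$ is contractible. In particular, the graph of $E$-rigid strongly reduced components of $\Lambda$ is connected.
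\end{theorem}

The potential may be degenerate, and $\Lambda$ may be wild. The theorem can be regarded as an algebraic counterpart of the contractibility of arc complexes \cite{H}. For a set $I$ of vertices we write $(Q,W)|_I$ for the restriction of $(Q,W)$ to the full subquiver on $I$. Applying Theorem \ref{thm:main} to links gives the following.

\begin{theorem}\label{thm:reduction}
For a non-degenerate quiver with potential $(Q,W)$ the following are equivalent:
\begin{compactenum}[(i)]
\item $(Q,W)$ has the reachability property.
\item If $(Q',W')$ is mutation equivalent to $(Q,W)$ and the Jacobian algebra of a restriction $(Q',W')|_I$ is finite-dimensional, then this restriction has the reachability property.
\end{compactenum}
\end{theorem}

For most quivers condition (ii) can be checked. By a \emph{triangle} of a $2$-acyclic quiver we mean a full subquiver on three vertices which is not acyclic. We call $Q$ \emph{minimal} if any two vertices are joined by at least two arrows, and the multiplicities $a,b,c$ of every triangle satisfy
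\begin{equation}\label{eq:min}
ab\geq 2c,\qquad bc\geq 2a,\qquad ca\geq 2b .
\end{equation}
The quiver of the once-punctured torus, with $a=b=c=2$, is minimal. Ricke's dichotomy extends to the whole class.

\begin{theorem}\label{thm:minimal}
Let $Q$ be minimal and let $W$ be non-degenerate. Then $(Q,W)$ has the reachability property if and only if its restriction to each triangle of $Q$ has an infinite dimensional Jacobian algebra.
\end{theorem}

\begin{corollary}\label{cor:almost}
Let $Q$ be a $2$-acyclic quiver with exchange matrix $(b_{ij})$. Suppose that there is a real number $m>0$ with $m\leq |b_{ij}|\leq m^2/4$ for all $i\neq j$.
\begin{compactenum}[(i)]
\item $(Q,W)$ has the reachability property for every non-degenerate potential $W$.
\item If $Q$ is not acyclic, then the cluster complex of its cluster algebra is contractible.
\end{compactenum}
For fixed $n$, the hypothesis holds for a proportion $1-O(N^{-1/2})$ of the skew-symmetric integer $n\times n$ matrices with entries in $[-N,N]$.
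\end{corollary}

We do not settle the reachability problem for finite-dimensional Jacobian algebras. In particular it is left open here for the cluster categories of Geiss, Leclerc and Schr\"oer \cite{GLS}.

The proof of Theorem \ref{thm:main} is variational. A non-zero $E$-invariant allows us to replace a direct sum by an extension of smaller dimension. We consider functions which do not increase under such replacements, and a \emph{degree} $\lambda\geq 0$ which does not decrease. The degree exists because $\Lambda$ is infinite dimensional. We show that the representations which nearly minimise such a function relative to $\lambda$ form a non-empty simplex of $\Cx(\Lambda)$. Varying the function in a convex family contracts the complex.

Several ideas are borrowed. The scheme is modelled on the convex hull construction of Epstein and Penner \cite{EP}. The extensions imitate the triangles of Plamondon's cluster categories \cite{P1}, and the degree is a tropical $F$-polynomial in the sense of Fei \cite{F}, corrected by a linear term. To find a near-minimiser we use Diophantine approximation as in Shokurov's work on flips \cite{Sh}, together with the division algebra argument behind the regularity lemma for matrix spaces \cite{IQS}. The analysis of minimal quivers is a variant of Warkentin's theory of forks \cite{Wa}.

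Section 2 collects the background. In Section 3 we construct the extensions and the degree. Section 4 is the technical core and produces the near-minimisers. Theorem \ref{thm:main} is proved in Section 5, and the results on reachability in Section 6. In Section 7 we return to the once-punctured torus.

\section{Background}

\subsection{Decorated representations}
Let $Q$ and $W$ be as in Theorem \ref{thm:main}, with vertex set $\{1,\dots,n\}$. The Jacobian algebra $\Lambda$ is the quotient of the completed path algebra over $\C$ by the closure of the ideal generated by the cyclic derivatives of $W$. Let $\m$ be its arrow ideal and put $\Lambda_q=\Lambda/\m^q$. Modules are left modules. Apart from projective modules and cokernels of maps between them, they are finite-dimensional. We write $\hom$ and $\ext^1$ for the dimensions of $\Hom$ and $\Ext^1$, and $D$ for duality over $\C$. The simple modules are $S_1,\dots,S_n$. For $w\in\R^n$ let $|w|=\sum_i|w_i|$.

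A decorated representation $\M=(M,V)$ consists of a module $M$ and a tuple $V$ of $n$ vector spaces. We denote the module underlying $\M,\N,\U,\Y$ by $M,N,U,Y$. The negative simple representations are $\Si_1^-,\dots,\Si_n^-$. As in \cite{CLS,R} we set
\begin{align*}
g(\M)_i&=-\hom(S_i,M)+\ext^1(S_i,M)+\dim V_i,\\
E(\M,\N)&=\hom(M,N)+g(\N)\cdot\dv M,
\end{align*}
and we call $\M$ \emph{$E$-rigid} if $E(\M,\M)=0$. It is convenient to use the projective versions of these invariants as well. They are the \emph{weight} $\delta(\M)$ and the number $e(\M,N)$ given by
\begin{align*}
\delta(\M)_i&=\hom(M,S_i)-\ext^1(M,S_i)-\dim V_i,\\
e(\M,N)&=\hom(M,N)-\delta(\M)\cdot\dv N .
\end{align*}
The expression
\[
\chi(L,M)=\hom(L,M)-\ext^1(L,M)+\ext^1(M,L)-\hom(M,L)
\]
is a skew-symmetric bilinear form in the dimension vectors, see Section \ref{sec:ginzburg}. Its matrix $(b_{ij})=(\chi(S_i,S_j))$ is the exchange matrix of $Q$. We write $\chi(L,-)$ for the vector with entries $\chi(L,S_i)$, and $\chi(L,d)=\chi(L,-)\cdot d$ for $d\in\R^n$. By the definitions,
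\begin{equation}\label{eq:gdelta}
g(\M)=-\delta(\M)+\chi(M,-).
\end{equation}
Hence the symmetrised $E$-invariant satisfies
\[
\ee(\M,\N):=E(\M,\N)+E(\N,\M)=e(\M,N)+e(\N,M).
\]

\subsection{Presentations and truncation}
A \emph{presentation} is a homomorphism $f\colon P_1\to P_0$ of finitely generated projective modules. Its \emph{weight} is $[P_0]-[P_1]\in\Z^n$. For a module $N$ let
\[
\EE(f,N)=\Coker\bigl(\Hom(P_0,N)\to\Hom(P_1,N)\bigr).
\]
This functor of $N$ is right exact, and $\Ext^1(\Coker f,N)$ embeds into it.

\begin{lemma}\label{lem:pres}
Let $f$ be a presentation of weight $w$ with cokernel $M$, and suppose that $\m^pM=\m^{p+1}M$. Then $\m^pM=0$, and $M$ has a unique decoration such that $\M=(M,V)$ has weight $w$. Moreover $e(\M,N)=\dim\EE(f,N)$ for all $N$. Every decorated representation arises in this way.
\end{lemma}
\begin{proof}
The module $\m^pM$ is finitely generated, so it vanishes by Nakayama's lemma. We have $\hom(M,N)-\dim\EE(f,N)=w\cdot\dv N$ for all $N$. Thus we must take $\dim V_i=\dim\EE(f,S_i)-\ext^1(M,S_i)\geq0$. Conversely, let $\M$ be given and choose $p$ with $\m^pM=0$. The groups $\Ext^1(M,S_i)$ are the same over $\Lambda$ and over $\Lambda_{p+1}$. Take a minimal projective presentation of $M$ over $\Lambda_{p+1}$, lift it to $\Lambda$, and add summands $P\to0$ according to $V$.
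\end{proof}

We then call $f$ a presentation of $\M$. The lemma shows that $e(\M,N)\geq\ext^1(M,N)$ and that $e(\M,-)$ does not increase on passing to quotients. Dually, $E(-,\Y)$ is non-negative and does not increase on passing to submodules. For a submodule $K\subseteq M$ this means
\begin{equation}\label{eq:sub}
\hom(K,Y)\leq\hom(M,Y)+g(Y,0)\cdot\dv(M/K).
\end{equation}

Let $\nu$ be the Nakayama functor of $\Lambda_q$, and put $\tau_qf=\Ker\nu(\Lambda_q\otimes f)$. For $\Lambda_q$-modules $L$ there is a natural isomorphism
\begin{equation}\label{eq:tau}
D\EE(f,L)\cong\Hom(L,\tau_qf).
\end{equation}
It follows that, for large $q$, an $E$-rigid decorated representation is the same as a $\tau$-rigid pair over $\Lambda_q$. By \cite[Theorems 2.10, 5.1 and 5.5]{AIR} we obtain:

\begin{lemma}\label{lem:air}
An $E$-rigid decorated representation is determined up to isomorphism by its weight. The weights of the vertices of a simplex of $\Cx(\Lambda)$ form part of a basis of $\Z^n$.
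\end{lemma}

A finite set of vertices of $\Cx(\Lambda)$ is a simplex if and only if $\ee$ vanishes on each pair of its elements.

\subsection{The Ginzburg algebra}\label{sec:ginzburg}
Let $\Gamma$ be the complete Ginzburg dg algebra of $(Q,W)$. It is concentrated in non-positive degrees and $H^0\Gamma=\Lambda$. So its derived category has a standard $t$-structure whose heart consists of the $\Lambda$-modules. In particular, if $H^iZ=0$ for $i>0$ and $L$ is a module, then $\Hom(Z,L[i])=0$ for $i<0$, we have $\Hom(Z,L)=\Hom(H^0Z,L)$, and $\Ext^1(H^0Z,L)$ embeds into $\Hom(Z,L[1])$. The last map is bijective if $Z$ is a module.

We use the Calabi--Yau property in the following form \cite[Theorem 2.19 and Appendix]{KY}, see also \cite[Section 2]{P1}. Every finite-dimensional module $L$ is perfect over $\Gamma$, and for perfect $Z$ there is a bifunctorial isomorphism
\begin{equation}\label{eq:cy}
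D\Hom(L,Z)\cong\Hom(Z,L[3]).
\end{equation}
Hence $\chi(L,M)=\sum_i(-1)^i\hom(L,M[i])$, which explains the bilinearity of $\chi$.

A presentation $f$ of $\M$ lifts to a morphism between direct sums of summands of $\Gamma$. Let $X_f$ be the cone of such a lift. Then $H^0X_f=M$ and $H^iX_f=0$ for $i>0$. For every module $L$ we have $\Hom(X_f,L[1])=\EE(f,L)$, and $\Hom(X_f,L[i])=0$ for $i\neq0,1$.

\section{Extensions of decorated representations}

\subsection{Two constructions}

\begin{definition}
Let $L=M/K$ be a quotient of $M$. A decorated representation $\U$ is an \emph{extension of $\M$ by $\N$ with defect $L$} if
\[
\delta(\U)=\delta(\M)+\delta(\N)-\chi(L,-)
\]
and there is an exact sequence of modules $N\to U\to K\to0$.
\end{definition}

In this situation
\begin{equation}\label{eq:dim}
\dim U\leq\dim M+\dim N-\dim L .
\end{equation}
The next lemma is the only place where the potential enters, apart from the bilinearity of $\chi$.

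\begin{lemma}\label{lem:surgery}
Let $f'$ be a presentation of $\N$, and let $L$ be the image of a homomorphism $M\to\tau_qf'$. Then there is an extension of $\M$ by $\N$ with defect $L$.
\end{lemma}
\begin{proof}
Let $f$ be a presentation of $\M$. Complete the composite $X_f\to M\to L$ to a triangle
\[
X'\longrightarrow X_f\longrightarrow L\overset{\partial}{\longrightarrow}X'[1].
\]
Then $H^iX'=0$ for $i>0$, and $H^0X'$ is the kernel $K$ of $M\to L$. By \eqref{eq:tau} and \eqref{eq:cy}, the inclusion $L\to\tau_qf'$ corresponds to an element
\[
\psi\in D\Hom(X_{f'},L[1])\cong\Hom(L,X_{f'}[2]).
\]
We have $\Hom(X_f,X_{f'}[2])=0$, because $H^1X_{f'}=H^2X_{f'}=0$. So $\psi=\xi[1]\circ\partial$ for some $\xi\colon X'\to X_{f'}[1]$. Form a triangle
\[
X_{f'}\longrightarrow Z\longrightarrow X'\overset{\xi}{\longrightarrow}X_{f'}[1]
\]
and put $U=H^0Z$. Then $H^iZ=0$ for $i>0$, and $N\to U\to K\to0$ is exact.

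Let $S$ be simple. We claim that $\Hom(Z,S[i])=0$ for $i\geq2$. For such $i$ the morphism $\partial$ gives $\Hom(X',S[i])\cong\Hom(L,S[i+1])$. Therefore $\Hom(Z,S[i])$ is the cokernel of the map
\[
\Hom(X_{f'},S[i-1])\longrightarrow\Hom(L,S[i+1])
\]
given by composition with $\psi$. For $i\geq3$ the target vanishes by \eqref{eq:cy}. For $i=2$ the dual map is, by \eqref{eq:cy} and \eqref{eq:tau}, the map $\Hom(S,L)\to\Hom(S,\tau_qf')$ induced by the inclusion. It is injective, and the claim follows.

Taking Euler characteristics along the two triangles, we get
\[
\hom(U,S_j)-\hom(Z,S_j[1])=\delta(\M)_j+\delta(\N)_j-\chi(L,S_j).
\]
Since $\hom(Z,S_j[1])\geq\ext^1(U,S_j)$, the module $U$ has a decoration with the required weight.
\end{proof}

\begin{lemma}\label{lem:ordinary}
If $e(\M,N)\neq0$, then there is an extension $\U$ of $\M$ by $\N$ with defect $0$ such that
\[
\ee(\Y,\U)<\ee(\Y,\M)+\ee(\Y,\N)\qquad\text{for $\Y=\M$ and for $\Y=\N$.}
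\]
\end{lemma}
\begin{proof}
Let $f\colon P_1\to P_0$ and $f'\colon P_1'\to P_0'$ be presentations of $\M$ and $\N$. Choose $\xi\colon P_1\to P_0'$ whose class $[\xi]\in\EE(f,N)$ is non-zero. The presentation $h=\left(\begin{smallmatrix}f'&\xi\\0&f\end{smallmatrix}\right)$ defines an extension $\U$ with defect $0$.

By right exactness, $e(\Y,U)\leq e(\Y,M)+e(\Y,N)$ for all $\Y$. This is strict for $\Y=\M$, since $[\xi]$ maps to zero in $\EE(f,U)$. The snake lemma gives an exact sequence
\[
\Hom(N,Y)\to\EE(f,Y)\to\EE(h,Y)\to\EE(f',Y)\to0 .
\]
Hence $e(\U,Y)\leq e(\M,Y)+e(\N,Y)$. This is strict for $Y=N$, since the identity maps to $[\xi]$. Now add the two inequalities.
\end{proof}

\subsection{Subadditive functions}
For $d\in\R^n$ define
\[
\lambda_d(\M)=\min\{\chi(L,d)-\delta(\M)\cdot d\mid L\text{ is a quotient of }M\}.
\]
The dimension vectors of quotients of $M\oplus N$ are the sums of those for $M$ and those for $N$. So $\lambda_d$ is additive on direct sums.

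\begin{lemma}\label{lem:subadd}
Let $\U$ be an extension of $\M$ by $\N$ with defect $L$. Then for all $\Y$ and $d$ we have
\[
\ee(\Y,\U)\leq\ee(\Y,\M)+\ee(\Y,\N)\qquad\text{and}\qquad\lambda_d(\U)\geq\lambda_d(\M)+\lambda_d(\N).
\]
\end{lemma}
\begin{proof}
Write $L=M/K$. We have
\[
\ee(\Y,\U)=e(\Y,U)+\hom(U,Y)-\delta(\U)\cdot\dv Y .
\]
The sequence $N\to U\to K\to0$, the inequality $\hom(Y,K)\leq\hom(Y,M)$ and \eqref{eq:sub} give
\begin{align*}
e(\Y,U)&\leq e(\Y,N)+e(\Y,K)\leq e(\Y,N)+e(\Y,M)+\delta(\Y)\cdot\dv L,\\
\hom(U,Y)&\leq\hom(N,Y)+\hom(K,Y)\leq\hom(N,Y)+\hom(M,Y)+g(Y,0)\cdot\dv L .
\end{align*}
Thus $\ee(\Y,\U)-\ee(\Y,\M)-\ee(\Y,\N)$ is at most
\[
\bigl(\delta(\Y)+g(Y,0)\bigr)\cdot\dv L+\chi(L,Y).
\]
By \eqref{eq:gdelta} this equals $(\delta(\Y)-\delta(Y,0))\cdot\dv L$, which is not positive.

For the second inequality, let $L'$ be a quotient of $U$. Then $\dv L'=\dv L_1+\dv L_2$, where $L_1$ is a quotient of $N$ and $L_2$ is a quotient of $K$. There is a quotient $L_3$ of $M$ with $\dv L_3=\dv L+\dv L_2$. Hence
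\[
\chi(L',d)-\delta(\U)\cdot d=\bigl(\chi(L_1,d)-\delta(\N)\cdot d\bigr)+\bigl(\chi(L_3,d)-\delta(\M)\cdot d\bigr).\qedhere
\]
\end{proof}

\subsection{The degree}

\begin{prop}\label{prop:degree}
Suppose that $\Lambda$ is infinite dimensional. Then there is $d\in\R^n_{\geq0}$ with $|d|=1$ such that $\lambda=\lambda_d$ satisfies
\[
0\leq\lambda(\M)\leq|\delta(\M)|\quad\text{for all $\M$,}\qquad\text{and}\qquad\lambda(\Si_i^-)=d_i .
\]
\end{prop}
\begin{proof}
For every $k$ there is a path $\gamma$ of length $k$ which is non-zero in $\Lambda_{k+1}$. Take the indecomposable projective $\Lambda_{k+1}$-module containing $\gamma$, and divide by a submodule which is maximal among those not containing $\gamma$. The quotient $T_k$ has simple top, simple socle and dimension greater than $k$.

Let $L=M/K$ be a quotient of $M$, and put $T=T_k$. Then $\delta(\M)\cdot\dv T-\chi(L,T)$ equals
\[
\hom(M,T)-e(\M,T)-\hom(L,T)+\ext^1(L,T)-\ext^1(T,L)+\hom(T,L).
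\]
The long exact sequence for $0\to K\to M\to L\to0$ gives
\[
\hom(M,T)-\hom(L,T)+\ext^1(L,T)\leq\hom(K,T)+\ext^1(M,T),
\]
and $\ext^1(M,T)\leq e(\M,T)$. Since $T$ has simple socle and simple top, we obtain
\[
\delta(\M)\cdot\dv T-\chi(L,T)\leq\hom(K,T)+\hom(T,L)\leq\dim K+\dim L=\dim M .
\]
The bound does not depend on $k$. Let $d$ be an accumulation point of the vectors $\dv T_k/\dim T_k$. Dividing by $\dim T_k$ and passing to the limit, we get $\lambda_d(\M)\geq0$. The remaining statements follow by taking $L=0$ in the definition of $\lambda_d$.
\end{proof}

\begin{remark}
By \eqref{eq:gdelta}, the number $\lambda_d(\M)$ is the minimum of $d\cdot(g(\M)+B\,\dv K)$ over the submodules $K\subseteq M$, where $B=(b_{ij})$. So the exponents of all Caldero--Chapoton functions of an infinite dimensional Jacobian algebra lie in one half-space.
\end{remark}

\section{Small values of admissible functions}

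\subsection{Admissible functions}
We call a function $F$ on decorated representations \emph{admissible with parameter $\eps>0$} if it has the form
\[
F(\M)=\eps\dim M+\sum_jt_j\,\ee(\Y_j,\M)-c\,\lambda_d(\M),
\]
where the sum is finite, $t_j\geq0$, $c\geq0$ and $d\in\R^n$, and if $F(\M)\geq0$ for all $\M$. We fix such a function for the whole section. It is additive on direct sums. By \eqref{eq:dim} and Lemma \ref{lem:subadd}, an extension $\U$ of $\M$ by $\N$ with defect $L$ satisfies
\begin{equation}\label{eq:gain}
0\leq F(\U)\leq F(\M)+F(\N)-\eps\dim L .
\end{equation}

\begin{lemma}\label{lem:collar}
The indecomposable decorated representations $\X$ with $F(\X)<\eps/2$ form a simplex $\sigma(F)$ of $\Cx(\Lambda)$, possibly empty.
\end{lemma}
\begin{proof}
Let $F(\M)$ and $F(\N)$ be less than $\eps/2$, where $\M=\N$ is allowed. If $e(\N,M)\neq0$, then \eqref{eq:tau} and Lemma \ref{lem:surgery} give an extension with non-zero defect. This contradicts \eqref{eq:gain}. The set is finite by Lemma \ref{lem:air}.
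\end{proof}

The aim of this section is the following result.

\begin{prop}\label{prop:key}
If $\inf\{F(\M)/|\delta(\M)| : \delta(\M)\neq0\}=0$, then $\sigma(F)$ is not empty.
\end{prop}

We separate the dependence of $F$ on the weight from its dependence on the module. Write
\begin{equation}\label{eq:split}
F(\M)=\ell(\delta(\M))+u(M)+\eps\dim M,
\end{equation}
where $\ell(w)=c\,w\cdot d-\sum_jt_j\,w\cdot\dv Y_j$ is linear and
\[
u(M)=\sum_jt_j\bigl(e(\Y_j,M)+\hom(M,Y_j)\bigr)+c\max_L\bigl(-\chi(L,d)\bigr).
\]
Here $L$ runs through the quotients of $M$. The function $u$ is non-negative and additive on direct sums, and it does not increase on passing to quotients. Fix an integer $p\geq1$ such that $|\ell(w)|\leq p\eps/2$ for all $w$ with $|w|=1$.

\begin{lemma}\label{lem:loewy}
For all $\M$ we have $\dim\m^pM\leq2F(\M)/\eps$.
\end{lemma}
\begin{proof}
Suppose that $\m^pM\neq0$. Then there is a vertex $i$ and an element $x\in M_i$ with $\m^px\neq0$, so $\dim\Lambda x>p$. Adding the relation $x$ to a presentation of $\M$ gives a decorated representation $\M'$ with module $M/\Lambda x$. Its weight is obtained from $\delta(\M)$ by lowering the $i$th entry by one. By \eqref{eq:split},
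\[
F(\M')\leq F(\M)+p\eps/2-\eps\dim\Lambda x\leq F(\M)-(\eps/2)\dim\Lambda x .
\]
Repeat this until a quotient $M/K$ is reached which is annihilated by $\m^p$. Then $\m^pM\subseteq K$, and $0\leq F(\M)-(\eps/2)\dim K$ because $F$ is non-negative.
\end{proof}

\subsection{General presentations}
Let $P_0$ and $P_1$ be projective $\Lambda_q$-modules. The functions $f\mapsto\dim\Coker f$ and $f\mapsto u(\Coker f)$ on $\Hom(P_1,P_0)$ take finitely many values and are upper semicontinuous. Indeed, $\dim\Coker f$, $e(\Y_j,\Coker f)$ and $\hom(\Coker f,Y_j)$ are dimensions of kernels or cokernels of linear maps depending regularly on $f$. The existence of a quotient of $\Coker f$ with given dimension vector is a closed condition, since the quiver Grassmannians of $P_0$ are projective.

For $w\in\Z^n$ let $H_q(w)=\Hom(P_1,P_0)$, where $P_0$ and $P_1$ are projective $\Lambda_q$-modules without common summands and $[P_0]-[P_1]=w$. Let $a_q(w)$ and $u_q(w)$ be the general values of $\dim\Coker f$ and $u(\Coker f)$ on $H_q(w)$. A general map $P_1\oplus P\to P_0\oplus P$ has an invertible component $P\to P$, which splits off (cf.\ \cite{DF}). So $a_q(w)$ and $u_q(w)$ are the minimal values over \emph{all} presentations of weight $w$ over $\Lambda_q$.

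It follows that $a_q$ and $u_q$ are subadditive on $\Z^n$, and therefore Lipschitz. Hence the limits
\[
\bar a_q(w)=\lim_{r\to\infty}a_q(rw)/r,\qquad\bar u_q(w)=\lim_{r\to\infty}u_q(rw)/r
\]
exist and extend to positively homogeneous Lipschitz functions on $\R^n$.

The next lemma lets us treat a general presentation of weight $rw$ as if all dimensions were measured in units of $r$.

\begin{lemma}\label{lem:division}
Let $w\in\Z^n$ and $r\geq1$. For $f$ in a dense open subset of $H_q(rw)$ the module $M=\Coker f$ has the following properties:
\begin{compactenum}[(i)]
\item $\dim\m^pM$ is divisible by $r$.
\item If $\Hom(M,\tau_qf)\neq0$, then some homomorphism $M\to\tau_qf$ has rank at least $r$.
\end{compactenum}
\end{lemma}
\begin{proof}
Write $H_q(w)=\Hom(P_1,P_0)$, so that $H_q(rw)=H_q(w)\otimes\mathrm{Mat}_r(\C)$. Conditions (i) and (ii) define a constructible subset of this affine space. It suffices to show that this subset is dense, and we may do so after extending the ground field.

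Choose a central division algebra $\mathbb D$ of degree $r$ over a field $k\supseteq\C$, for instance the symbol algebra of degree $r$ over $\C(x,y)$. Let $\bar k$ be an algebraic closure of $k$, and identify $\mathbb D\otimes_k\bar k$ with $\mathrm{Mat}_r(\bar k)$. Since $k$ is infinite, the subset $H_q(w)\otimes_\C\mathbb D$ is Zariski dense in $H_q(rw)\otimes_\C\bar k$. We show that each of its elements $f$ satisfies (i) and (ii).

Such an element defines maps $P_1\otimes\mathbb D\to P_0\otimes\mathbb D$ and $\nu P_1\otimes\mathbb D\to\nu P_0\otimes\mathbb D$ which are $\Lambda_q$-linear and right $\mathbb D$-linear. Let $M_{\mathbb D}$ be the cokernel of the first and $T_{\mathbb D}$ the kernel of the second. Extend scalars to $\bar k$ and apply the Morita equivalence between $\mathrm{Mat}_r(\bar k)$ and $\bar k$. This exact functor takes $M_{\mathbb D}$ to $M$ and $T_{\mathbb D}$ to $\tau_qf$. It takes a right $\mathbb D$-vector space of dimension $s$ to a $\bar k$-vector space of dimension $rs$. Applied to $\m^pM_{\mathbb D}$, this gives (i).

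The space $\Hom(M,\tau_qf)$ is obtained by extension of scalars from the space of $\Lambda_q$-linear and $\mathbb D$-linear maps $M_{\mathbb D}\to T_{\mathbb D}$. If it is non-zero, there is a non-zero map of the latter kind. Its image is a non-zero $\mathbb D$-vector space, which gives (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Consider the positively homogeneous Lipschitz functions
\[
G=\ell+\bar u_{p+1}+\eps\,\bar a_{p+1}\qquad\text{and}\qquad G'=\bar a_{p+1}-\bar a_p
\]
on $\R^n$.

\emph{Step 1: for every $\M$ we have $G(\delta(\M))\leq F(\M)$ and $G'(\delta(\M))\leq2F(\M)/\eps$.}
Put $w=\delta(\M)$. Let $r\geq1$, and choose $q>p+r\dim M+1$. Let $M'$ be the cokernel of a general element of $H_q(rw)$. The module $M^r$ is the cokernel of some presentation of weight $rw$ over $\Lambda_q$. Hence $\dim M'\leq r\dim M$ and $u(M')\leq r\,u(M)$. In particular $\m^{q-1}M'=0$. By Lemma \ref{lem:pres}, applied to a lift to $\Lambda$, the module $M'$ underlies a decorated representation $\M'$ of weight $rw$. By \eqref{eq:split} we have $F(\M')\leq rF(\M)$.

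A general element of $H_q(rw)$ reduces to general elements of $H_p(rw)$ and $H_{p+1}(rw)$. Since $u$ and $\dim$ do not increase on quotients,
\[
\ell(rw)+u_{p+1}(rw)+\eps\,a_{p+1}(rw)\leq F(\M')\leq rF(\M).
\]
By Lemma \ref{lem:loewy},
\[
a_{p+1}(rw)-a_p(rw)=\dim(\m^pM'/\m^{p+1}M')\leq2rF(\M)/\eps .
\]
Divide by $r$ and let $r$ tend to infinity.

\emph{Step 2: an integral weight.}
By the hypothesis, Step 1 and compactness, there is $\theta\in\R^n$ with $|\theta|=1$, $G(\theta)\leq0$ and $G'(\theta)\leq0$. By Dirichlet's approximation theorem there are non-zero vectors $w\in\Z^n$ arbitrarily close to the ray $\R_{>0}\theta$. As $G$ and $G'$ are homogeneous and Lipschitz, we can choose $w$ with $G(w)<\eps/2$ and $G'(w)<1$. Fix $r$ so large that
\begin{equation}\label{eq:small}
\ell(rw)+u_{p+1}(rw)+\eps\,a_{p+1}(rw)<r\eps/2,\qquad a_{p+1}(rw)-a_p(rw)<r .
\end{equation}

\emph{Step 3: a general presentation of weight $rw$ is $E$-rigid.}
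Let $f\in H_{p+1}(rw)$ be general and $M=\Coker f$. By \eqref{eq:small} we have $\dim\m^pM<r$. So $\m^pM=0$ by Lemma \ref{lem:division}(i). By Lemma \ref{lem:pres}, a lift of $f$ to $\Lambda$ is a presentation of a decorated representation $\M$ with module $M$ and weight $rw$. By \eqref{eq:small} again, $F(\M)<r\eps/2$.

Suppose that $e(\M,M)\neq0$. By \eqref{eq:tau} and Lemma \ref{lem:division}(ii) there is a homomorphism $M\to\tau_{p+1}f$ of rank at least $r$. Lemma \ref{lem:surgery} gives an extension of $\M$ by $\M$ whose defect has dimension at least $r$. Now \eqref{eq:gain} yields $0\leq2F(\M)-r\eps<0$, a contradiction. Hence $\M$ is $E$-rigid.

\emph{Step 4.}
The weight of $\M$ is non-zero and divisible by $r$. By Lemma \ref{lem:air}, each indecomposable summand $\X$ of $\M$ occurs with multiplicity divisible by $r$. Since $F$ is additive and non-negative, $F(\X)\leq F(\M)/r<\eps/2$. \qed

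\section{The complex of $E$-rigid components is contractible}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that the inclusion of any non-empty finite subcomplex $\Sigma$ into $\Cx=\Cx(\Lambda)$ is null-homotopic. The theorem then follows from Whitehead's theorem. Let $\Y_1,\dots,\Y_s$ be the vertices of $\Sigma$, and regard $\Sigma$ as a subspace of the simplex
\[
\Theta=\{t\in\R^s_{\geq0}\mid t_1+\dots+t_s=1\}.
\]
Put $\eta=1/(2s)$, and choose $\eps>0$ with $\eps(1+\dim Y_j)\leq\eta$ for all $j$. Let $\lambda$ be the degree from Proposition \ref{prop:degree}.

\emph{A family of admissible functions.}
For $t\in\Theta$ define
\[
F^0_t(\M)=\eps\dim M+\sum_jt_j\,\ee(\Y_j,\M),\qquad c(t)=\inf_{\lambda(\M)>0}\frac{F_t^0(\M)}{\lambda(\M)} .
\]
Some negative simple representation has positive degree, so $0\leq c(t)<\infty$. The function $c$ is upper semicontinuous, being an infimum of affine functions. It is also lower semicontinuous. Indeed, given $t$ and $0<\kappa<1$, all $t'$ near $t$ satisfy $t'_j\geq\kappa t_j$ for all $j$, and then $c(t')\geq\kappa\,c(t)$.

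The function $F_t=F_t^0-c(t)\lambda$ is non-negative, so it is admissible with parameter $\eps$. By the definition of $c(t)$, the infimum of $F_t/\lambda$ over the representations of positive degree is zero. Since $\lambda\leq|\delta|$, Proposition \ref{prop:key} applies. Thus $\sigma(F_t)$ is a non-empty simplex for every $t$.

For each vertex $\X$ of $\Cx$ the set $\{t\in\Theta\mid F_t(\X)<\eps/2\}$ is open, and these sets cover $\Theta$. A partition of unity subordinate to a finite subcover defines a continuous map
\[
\Psi\colon\Theta\longrightarrow\Cx
\]
with image in a finite subcomplex, such that $\Psi(t)$ lies in the simplex $\sigma(F_t)$.

\emph{Comparison with the inclusion.}
Let $t\in\Sigma$ and $t_j\geq\eta$. We claim that $\ee(\Y_j,\X)=0$ for all $\X\in\sigma(F_t)$. The support of $t$ is a simplex containing $\Y_j$. Therefore $F_t(\Y_j)\leq F_t^0(\Y_j)=\eps\dim Y_j$. If $\ee(\Y_j,\X)\neq0$, then Lemma \ref{lem:ordinary} gives an extension $\U$ of $\X$ by $\Y_j$, or of $\Y_j$ by $\X$, with
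\[
\ee(\Y_j,\U)\leq\ee(\Y_j,\X)+\ee(\Y_j,\Y_j)-1 .
\]
The other terms of $F_t$ are subadditive by \eqref{eq:dim} and Lemma \ref{lem:subadd}. Hence
\[
F_t(\U)\leq F_t(\X)+F_t(\Y_j)-t_j<\eps/2+\eps\dim Y_j-\eta<0 .
\]
This is impossible, and the claim follows.

Define $\rho\colon\Sigma\to\Sigma$ by letting $\rho(t)$ be the point whose $j$th coordinate is proportional to $\max(t_j-\eta,0)$. This makes sense because some $t_j$ is at least $2\eta$. The points $t$ and $\rho(t)$ lie in a common simplex. By the claim, so do $\rho(t)$ and $\Psi(t)$. Linear homotopies show that the inclusion of $\Sigma$ is homotopic to $\Psi|_\Sigma$. This map extends to the convex set $\Theta$, so it is null-homotopic.
\end{proof}

\section{Reachability}

\subsection{Mutation and restriction}
In this section $(Q,W)$ is non-degenerate, and we write $\Cx(Q,W)$ for $\Cx(\Pj(Q,W))$. Let $\Omega_0=\{\Si_1^-,\dots,\Si_n^-\}$. Two clusters are \emph{adjacent} if they share $n-1$ vertices. A simplex is \emph{reachable} if it lies in a cluster joined to $\Omega_0$ by a chain of adjacent clusters.

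Mutation of decorated representations is an involution up to right equivalence and commutes with direct sums \cite[Section 10]{DWZ1}. It preserves $E(\M,\M)$ by \cite[Theorem 7.1]{DWZ2}. Right equivalences do not change weights. So by Lemma \ref{lem:air} we obtain isomorphisms
\[
\mu_k\colon\Cx(Q,W)\longrightarrow\Cx(\mu_k(Q,W)).
\]
They fix $\Si_j^-$ for $j\neq k$ and interchange $\Si_k^-$ with the simple representation $(S_k,0)$.

For a set $I$ of vertices, the Jacobian algebra of $(Q,W)|_I$ is the quotient of $\Pj(Q,W)$ by the closed ideal generated by the idempotents outside $I$. Put $\sigma_I=\{\Si_j^-\mid j\notin I\}$. Since $\ee(\Si_j^-,\M)=\dim M_j$, the link of $\sigma_I$ is $\Cx((Q,W)|_I)$.

In particular, the only clusters adjacent to $\Omega_0$ are the $n$ clusters which some $\mu_k$ takes to $\Omega_0$. By induction, a cluster is reachable if and only if a sequence of mutations takes it to $\Omega_0$. The reachability property is thus invariant under mutation. It says that the $E$-rigid decorated representations are exactly those attached to cluster monomials in \cite{DWZ2}. It holds for acyclic quivers by \cite[Section 3]{BMRRT}.

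\begin{lemma}\label{lem:links}
Suppose that every reachable simplex can be taken by a sequence of mutations to a simplex $\sigma_I$ of some $\Cx(Q',W')$, in such a way that $(Q',W')|_I$ has an infinite dimensional Jacobian algebra or has the reachability property. Then $(Q,W)$ has the reachability property.
\end{lemma}
\begin{proof}
We show by descending induction on the size of a reachable simplex $\sigma$ that every simplex containing $\sigma$ is reachable. The case $\sigma=\emptyset$ is the assertion. After mutating we may assume that $\sigma=\sigma_I$ is as in the hypothesis. If the restriction to $I$ has the reachability property, we are done, since its complex is the link of $\sigma$.

Otherwise $I\neq\emptyset$, and the link of $\sigma$ is connected by Theorem \ref{thm:main}. Let $R$ be the set of vertices $\X$ of the link for which $\sigma\cup\{\X\}$ is reachable. It contains $\Si_i^-$ for $i\in I$. If $\X\in R$, then by induction every simplex containing $\sigma\cup\{\X\}$ is reachable. So $R$ contains all neighbours of $\X$ in the link. Hence $R$ contains all vertices of the link, and the same induction hypothesis finishes the proof.
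\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Lemma \ref{lem:links} shows that (ii) implies (i). For the converse it suffices to show that the reachability property passes from $(Q,W)$ to each restriction $(Q,W)|_I$.

Let $\Lambda'$ be the Jacobian algebra of the restriction. If $f$ is a presentation of $\M$, then $\Lambda'\otimes f$ is a presentation of a decorated representation $\M'$ of $\Lambda'$. Its module is $M'=\Lambda'\otimes M$, and its weight is $\delta(\M)|_I$. This construction commutes with direct sums. It preserves $E$-rigidity, because $\EE(\Lambda'\otimes f,M')=\EE(f,M')$ is a quotient of $\EE(f,M)$.

For a simplex $\sigma$ with direct sum $\M$, let $\pi(\sigma)$ be the simplex of indecomposable summands of $\M'$. The span of the weights of $\pi(\sigma)$ contains the projection to $\R^I$ of the span of the weights of $\sigma$. By Lemma \ref{lem:air}, the map $\pi$ takes clusters to clusters, and adjacent clusters to adjacent or equal ones. It takes $\Omega_0$ to the cluster of negative simple representations. Hence it preserves reachability. Finally, each simplex $\sigma$ of $\Cx(\Lambda')$ is a simplex of $\Cx(\Lambda)$ with $\pi(\sigma)=\sigma$.
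\end{proof}

\subsection{Minimal quivers}

\begin{lemma}\label{lem:fork}
Let $Q$ be minimal. Let $(Q',W')$ be obtained from $(Q,W)$ by a non-empty sequence of mutations in which consecutive vertices differ, and let $r$ be the last vertex of the sequence.
\begin{compactenum}[(i)]
\item Any two vertices of $Q'$ are joined by at least two arrows.
\item If $Q'$ has $a>0$ arrows $i\to r$ and $b>0$ arrows $r\to j$, then it has at least $\max(a,b)$ arrows $j\to i$.
\item Every triangle of $Q'$ not containing $r$ is a triangle of $Q$ with the same multiplicities. The restrictions of $(Q',W')$ and $(Q,W)$ to it have isomorphic Jacobian algebras.
\end{compactenum}
\end{lemma}
\begin{proof}
Assume the statement for $(Q',W')$, and mutate at $k\neq r$. The first mutation is covered by the same argument, ignoring all references to $r$.

Suppose that $Q'$ has $a>0$ arrows $i\to k$ and $b>0$ arrows $k\to j$. Let $c$ be the number of arrows $j\to i$ minus the number of arrows $i\to j$. After mutation the signed number of arrows $i\to j$ is $ab-c$. We claim that $ab-c\geq\max(a,b)$. This is clear if $c<0$. If $c>0$ and $r\notin\{i,j\}$, then \eqref{eq:min} and (iii) give $ab-c\geq ab/2\geq\max(a,b)$. If $c>0$ and $r=i$, then (ii) gives $b\geq\max(a,c)$, so $ab-c\geq2b-b=b$. The case $r=j$ is symmetric. This proves (i) and (ii) for $\mu_kQ'$.

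Let $I_-$ and $I_+$ be the sets of vertices of $Q'$ with arrows to $k$ and from $k$, respectively. In $\mu_kQ'$ all arrows between these sets go from $I_-$ to $I_+$. So a triangle $I$ of $\mu_kQ'$ not containing $k$ lies in $I_-$ or in $I_+$, where no arrows have changed. Suppose it has the form $i\to r\to j\to i$. If $k\to r$ in $Q'$, then $j\to k$ by (ii). If $r\to k$, then $k\to i$ by (ii). In both cases $I$ meets $I_-$ and $I_+$, a contradiction. Thus $r\notin I$, and $I$ is a triangle of $Q$.

The premutation of $(Q',W')$ at $k$ has the same restriction to $I$ as $(Q',W')$, since no composite arrow lies within $I$. Its Jacobian algebra is isomorphic to that of $\mu_k(Q',W')$ by an isomorphism fixing the vertices \cite[Sections 4 and 5]{DWZ1}. Dividing by the idempotents outside $I$ completes the proof of (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Suppose that all triangles of $Q$ have infinite dimensional Jacobian algebras. We check the hypothesis of Lemma \ref{lem:links}. Given a reachable simplex, choose a shortest sequence of mutations taking it to a simplex of the form $\sigma_I$, say in $\Cx(Q',W')$. Consecutive vertices of the sequence differ. Its last vertex, if there is one, is not in $I$, because mutations at vertices of $I$ fix $\sigma_I$.

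If $Q'|_I$ is acyclic, it has the reachability property. Otherwise it contains a triangle, since any two of its vertices are joined by arrows. By Lemma \ref{lem:fork}(iii) this triangle has an infinite dimensional Jacobian algebra, which is a quotient of that of $(Q',W')|_I$. So Lemma \ref{lem:links} applies.

For the converse we use the argument of \cite[Example 4.3]{P2}. Restrictions of non-degenerate potentials are non-degenerate \cite{La}. By Theorem \ref{thm:reduction} we may therefore assume that $Q$ is a triangle and that $\Lambda$ is finite-dimensional. By Lemma \ref{lem:fork}(i) and (ii), each quiver $Q'$ in the mutation class is a triangle. Let $z(Q')\in\Z^3_{>0}$ be the vector whose $k$th entry is the number of arrows not incident with $k$. For $z=z(Q)$ and $z'=z(\mu_kQ)$ we have
\[
\sum_jb_{jk}z_j=0,\qquad z_k+z_k'=\sum_j\max(b_{jk},0)z_j,\qquad z_j'=z_j\quad(j\neq k).
\]
By \cite[Lemma 5.2]{DWZ2}, the $g$-vectors $g$ of $\M$ and $g'$ of $\mu_k\M$ satisfy $g_k'=-g_k$ and $g_j'=g_j+\max(b_{jk},0)g_k-b_{jk}h$ for $j\neq k$, with an integer $h$ independent of $j$. Hence $g'\cdot z'=g\cdot z$. The same holds at every step of a mutation sequence, so $g(\X)\cdot z>0$ for each reachable vertex $\X$. An indecomposable injective $\Lambda$-module is $E$-rigid, and its $g$-vector is the negative of a standard basis vector. It is therefore not reachable.
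\end{proof}

The following lemma is an instance of the Golod--Shafarevich inequality \cite{GS}.

\begin{lemma}\label{lem:gs}
Let $Q$ be a triangle whose multiplicities satisfy $ab\geq4c$, $bc\geq4a$ and $ca\geq4b$. Then $\Pj(Q,W)$ is infinite dimensional for every potential $W$.
\end{lemma}
\begin{proof}
Let $P(i)$ be the projective module spanned by the paths starting at $i$. Put $h_i(q)=\dim P(i)/\m^qP(i)$, with $h_i(q)=0$ for $q\leq0$. The relations starting at $i$ correspond to the arrows ending at $i$, and they lie in the square of the arrow ideal. For $q\geq1$ we therefore have exact sequences
\[
\bigoplus_{j\to i}P(j)/\m^{q-2}P(j)\to\bigoplus_{i\to l}P(l)/\m^{q-1}P(l)\to P(i)/\m^qP(i)\to S_i\to0,
\]
where the sums run over arrows and $\m^s=\Lambda$ for $s\leq0$. If $\Lambda$ is finite-dimensional, then $H_i=\sum_{q}h_i(q)2^{-q}$ is finite and positive, and the sequences give
\[
H_i-\tfrac12\sum_{i\to l}H_l+\tfrac14\sum_{j\to i}H_j>0 .
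\]
Multiply by the number $z_i$ of arrows not incident with $i$, and sum over $i$. The coefficient of $H_l$ is $z_l-\frac14z_iz_j$, where $\{i,j,l\}=\{1,2,3\}$. None of these coefficients is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:almost}]
We may assume $n\geq2$. Then $m\geq4$, and the multiplicities of every triangle satisfy $ab\geq m^2\geq4c$. So $Q$ is minimal, and (i) follows from Theorem \ref{thm:minimal} and Lemma \ref{lem:gs}.

Non-degenerate potentials exist over $\C$ by \cite[Corollary 7.4]{DWZ1}. The reachable simplices form a complex isomorphic to the cluster complex \cite{DWZ2,CKLP}, and by (i) this is all of $\Cx(Q,W)$. If $Q$ is not acyclic, it contains a triangle, so $\Pj(Q,W)$ is infinite dimensional. Now (ii) follows from Theorem \ref{thm:main}.

For the last statement take $m=2\sqrt N$. The hypothesis fails only if $|b_{ij}|<2\sqrt N$ for some $i\neq j$.
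\end{proof}

\section{The once-punctured torus}

For quivers with three vertices we obtain a complete answer.

\begin{corollary}\label{cor:three}
Let $(Q,W)$ be non-degenerate with three vertices. The reachability property fails if and only if $Q$ is not mutation equivalent to an acyclic quiver and $\Pj(Q,W)$ is finite-dimensional.
\end{corollary}
\begin{proof}
All conditions are invariant under mutation, see \cite[Corollary 6.6]{DWZ1} for the dimension. The acyclic case was recalled above. Otherwise choose a quiver in the mutation class with the fewest arrows. It is a triangle, and a mutation replaces one multiplicity $c$ by $ab-c\geq c$. Thus \eqref{eq:min} holds. Multiplying $ab\geq2c$ by $ca\geq2b$ gives $a\geq2$, and likewise $b,c\geq2$. So the quiver is minimal, and Theorem \ref{thm:minimal} applies.
\end{proof}

Now let $Q$ be the quiver of the once-punctured torus, and consider the non-degenerate potentials
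\[
W=\gamma_1\beta_1\alpha_1+\gamma_2\beta_2\alpha_2,\qquad W'=W-\gamma_2\beta_1\alpha_2\gamma_1\beta_2\alpha_1
\]
of \cite{R}. The algebra $\Pj(Q,W)$ is infinite dimensional. Theorem \ref{thm:main} and Corollary \ref{cor:three} recover the connectedness of its graph of $E$-rigid components and the identification of these components with cluster variables, without any use of strings. They give the same conclusions for every other non-degenerate potential on $Q$ with infinite dimensional Jacobian algebra.

For $W$, a long module with simple top and simple socle consists of one or two long paths around the triangle. So the vector in Proposition \ref{prop:degree} is $d=\frac13(1,1,1)$, and $\lambda(\M)$ is one third of the sum of the entries of $g(\M)$. Ricke computed this sum to be $1$ for the indecomposable $E$-rigid components and $0$ for the other indecomposable strongly reduced components \cite[Section 6]{R}.

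Over the finite-dimensional algebra $\Pj(Q,W')$ the same sum takes negative values on the injective modules, and $\Cx(Q,W')$ has two connected components \cite[Theorem 1.2]{R}. So the hypothesis of Theorem \ref{thm:main} cannot be dropped.

\end{document}
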